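# Modal translations of relevant logics: exact range and interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudstorp translated the basic relevant logic **B**, and its frame-complete extensions, into normal modal logic. We determine exactly which logics his translation embeds. They include a frame-incomplete extension of **R**, but exclude continuum many extensions of **R**. Changing the clause for variables gives a translation that embeds every extension of **B**. We also strengthen his theorem for **B**: every provable implication between translated formulas has a *relevant* Lyndon interpolant, whose depth is bounded in terms of either formula alone. This solves the interpolation problem for **B⁺**. In contrast, interpolation fails for every logic between **TW⁺** and **R**.

## 1. Known and new results

A *signature* is a set $\Sigma$ with $\{\land,\lor,\to\}\subseteq\Sigma\subseteq\{\land,\lor,\to,\circ,t,\neg\}$. It is *full* if it contains $\circ$ and $t$. We write **B** for the basic relevant logic in the signature at hand, and **B⁺** when that signature is $\{\land,\lor,\to\}$. A *logic* is a set of $\Sigma$-formulas that contains **B** and is closed under substitution and the rules of **B**. Axioms, named logics and Routley–Meyer frames are as in [K]. Boolean negation, implication and equivalence are written $\sim,\supset,\equiv$.

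The translation of [K] puts $p^\circ=t\circ p$ and commutes with $\land,\lor,\to,\circ,t$. It sends $\neg\alpha$ to $\Box_*{\sim}\alpha^\circ$, where $\Box_*$ is the modality of the Routley star. Its target, here called **Mod**, is Mod.B or Mod.B⁺ according as negation is present or not. This normal modal logic has finitely many canonical axioms, which define the Routley–Meyer frames. A *companion* of a logic $L$ is a normal extension $M$ of **Mod** such that, for all $\varphi$,
$$\varphi\in L\iff M\vdash t\supset\varphi^\circ .$$

### Previous results

Knudstorp proved that **Mod** is a companion of **B** [K, Theorems 2.5 and 2.8]. He also showed that the translation is full and faithful over every class of frames, so every frame-complete logic has a companion. He suggested that this should extend to frame-incomplete logics, and left the question open.

For the smallest signature he proved that $\mathbf B^+\vdash\varphi\to\psi$ iff $\mathbf K_2\vdash\varphi^\star\supset\psi^\star$, where $\star$ leaves variables unchanged [K, Theorem 1.4]. He asked whether interpolation can be carried over from $\mathbf K_2$, recording Craig interpolation for **B⁺** as an open problem.

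Urquhart [U] proved that interpolation fails for **T**, **E**, **R** and many related logics, including those between **C⁺** and **R⁺**. Fussner and Tedder [FT] proved deductive interpolation for the logic of the crystal lattice, which lacks Craig interpolation by another example of Urquhart.

### New results

For a full signature, an *algebra* is a distributive lattice with $\circ,\to,t$ such that $\circ$ preserves binary joins in each argument, $t\circ a=a$, and
$$a\circ b\le c\iff a\le b\to c.$$
Negation, if present, is an order-reversing involution. A formula is *valid* if all its values are $\ge t$.

Call an algebra **tame** if it is bounded, satisfies $a\circ\bot=\bot$, and for all $a,b,c$ has

- (i) a least $x$ with $a\le b\lor x$;
- (ii) a greatest $x$ with $(x\circ a)\land b\le c$.

**Theorem A (exact range).** Work in a full signature.

1. $\mathbf{Mod}\oplus\{t\supset\gamma^\circ:\gamma\in\Gamma\}$ proves $t\supset\varphi^\circ$ iff $\varphi$ is valid in every tame algebra validating $\Gamma$. A logic has a companion iff it is the logic of a class of tame algebras.
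2. Some extension of **R** by two axioms has no companion. This holds with or without negation.
3. With negation, continuum many extensions of **R** have no companion, and some frame-incomplete extension of **R** has one.

So Knudstorp's translation does not extend to all logics. It can be repaired, however.

**Theorem B (a translation for all logics).** For each signature $\Sigma$ there are a finitely axiomatized normal modal logic $\mathbf{Mod}^\tau$, with four additional modalities, and a translation $\tau$, differing from $^\circ$ only on variables, such that for all $\Gamma$ and $\varphi$
$$\mathbf B\oplus\Gamma\vdash\varphi\iff \mathbf{Mod}^\tau\oplus\{t\supset\gamma^\tau:\gamma\in\Gamma\}\vdash t\supset\varphi^\tau .$$

Let $\operatorname{lit}\alpha$ be the set of signed variables occurring in $\alpha$. Signs are reversed by $\neg$ and in antecedents of $\to$. The *depth* of a formula is its nesting depth of $\to$ and $\circ$.

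**Theorem C (translation with interpolation).** Let $\Sigma$ be any signature and $\chi$ a $\Sigma$-formula. There is a number $m$ such that, for all $\Sigma$-formulas $\varphi,\psi$ with $\chi\in\{\varphi,\psi\}$, the following are equivalent:

- (a) $\mathbf{Mod}\vdash\varphi^\circ\supset\psi^\circ$;
- (b) $\mathbf B\vdash\varphi\to\psi$;
- (c) **B** proves $\varphi\to\theta$ and $\theta\to\psi$ for some $\Sigma$-formula $\theta$ of depth at most $m$ with $\operatorname{lit}\theta\subseteq\operatorname{lit}\varphi\cap\operatorname{lit}\psi$.

If $\circ\notin\Sigma$, one can take $m$ to be the depth of $\chi$. For **B⁺**, condition (a) may be replaced by $\mathbf K_2\vdash\varphi^\star\supset\psi^\star$.

The new implication is (b)⇒(c). It gives Craig, Lyndon and uniform interpolation (Corollary 7), without adding $\top$, $\bot$ or any other vocabulary.

**Theorem D (limit of interpolation).** Some theorem $\varphi\to\psi$ of **TW⁺** has no Craig interpolant in **R**, even if $t,\circ,\neg$ are allowed. Hence no logic between **TW⁺** and **R**, in any signature, has Craig interpolation.

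This covers **TW⁺**, **TWJ⁺** and **RW⁺**, for which I know no earlier result. Of the eight logics in Figure 1 of [K], exactly **B⁺** has interpolation.

## 2. Preliminaries

We use the standard soundness, completeness and canonical-model theorems for Routley–Meyer semantics [RPMB]. The upsets of a frame form an algebra.

Without negation, the algebras for **R** are the *Dunn monoids*: those in which $\circ$ is associative and commutative and $a\le a^2$. With negation they are the *De Morgan monoids*, which also satisfy $a\to\neg b=b\to\neg a$. Write $f=\neg t$. In a Dunn monoid the values of $q\to q$ are exactly the idempotents $x\ge t$, and each of these satisfies $x=x\to x$.

We use Meyer's *reflection* (see [MRW, §6]). Every Dunn monoid $D$ is a subalgebra of the negation-free reduct of a De Morgan monoid
$$D^\sharp=\{\bot\}\cup D\cup\{a':a\in D\}\cup\{\top\}.$$
For $a,b\in D$ one has
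$$\bot<a<b'<\top,\qquad \neg a=a',\qquad a\circ b'=(a\to b)',\qquad a'\circ b'=\top.$$
The element $\bot$ is absorbing, and $x\circ\top=\top$ for $x\ne\bot$.

We count the empty set and the whole algebra both as ideals and as prime filters. A filter disjoint from an ideal then always extends to a prime filter disjoint from it. For filters $x,y,z$, let $Rxyz$ mean that $a\circ b\in z$ whenever $a\in x$ and $b\in y$. Equivalently, $b\to c\in x$ and $b\in y$ imply $c\in z$. For prime $x$ put $x^*=\{a:\neg a\notin x\}$.

**Lemma 1 (standard).** Let $x,y$ be filters.

- (a) If $Rxyz$ and $z$ is prime, then $Rx'y'z$ for some primes $x'\supseteq x$ and $y'\supseteq y$.
- (b) Let $J$ be an ideal, and suppose $b\to c\notin x$ for all $b\in y$, $c\in J$. Then $Rxy'z$ for some primes $y'\supseteq y$ and $z$ with $z\cap J=\varnothing$.
- (c) If $t\in x$ and $Rxyz$, then $y\subseteq z$. For every prime $y$ there is a prime $n\ni t$ with $Rnyy$.

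*Proof.* (a) The set $\{b:a\circ b\notin z\text{ for some }a\in x\}$ is an ideal disjoint from $y$. Separation gives $y'$. Repeat in the first coordinate.

(b) The filter generated by $\{a\circ b:a\in x,\ b\in y\}$ misses $J$. Extend it to a prime $z$ missing $J$, and apply (a).

(c) Use $t\circ a=a$, and apply (a) to $R({\uparrow}t)yy$. ∎

## 3. Proof of Theorem A

### Part 1

Let $\mathcal B$ be a modal algebra of subsets of a Routley–Meyer frame, and let $U(\mathcal B)$ be the algebra of upsets in $\mathcal B$. Since $t\circ X={\uparrow}X$, the values of $p^\circ$ range over exactly $U(\mathcal B)$. Hence
$$\mathcal B\text{ validates }t\supset\varphi^\circ\iff U(\mathcal B)\text{ validates }\varphi.\tag{1}$$

**Lemma 2.** Up to isomorphism, the algebras $U(\mathcal B)$ are exactly the tame algebras.

*Proof.* $U(\mathcal B)$ is bounded and satisfies $a\circ\varnothing=\varnothing$. The elements required by (i) and (ii) are $t\circ(a\setminus b)$ and $a\to({\sim}b\cup c)$.

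Conversely, let $A$ be tame. We have $a\circ\bot=\bot=\bot\circ a$. So if $Rxyz$ holds with $x,y$ nonempty and $z$ proper, then all three filters are nonempty and proper. By Lemma 1, the nonempty proper prime filters therefore form a Routley–Meyer frame, and $a\mapsto\hat a=\{x:a\in x\}$ embeds $A$, with its bounds, into the upsets.

Let $\mathcal B$ be the Boolean algebra generated by $\hat A$. We prove two identities.

First, if $e$ is given by (i), then ${\uparrow}(\hat a\setminus\hat b)=\hat e$. The inclusion $\subseteq$ is clear. If $e\in y$, then $a\not\le b\lor c$ for all $c\notin y$. So some prime $x\subseteq y$ contains $a$ and omits $b$.

Second, if $g$ is given by (ii), then $\hat a\to({\sim}\hat b\cup\hat c)=\hat g$. The inclusion $\supseteq$ is clear. If $g\notin x$, the filter generated by $\{(u\circ a)\land b:u\in x\}$ omits $c$. Extend it to a prime $z$ omitting $c$. Then $b\in z$, and Lemma 1(a) gives a prime $y\ni a$ with $Rxyz$.

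Every $X\in\mathcal B$ is a finite union of sets $\hat a\setminus\hat b$, so ${\uparrow}X\in\hat A$. Thus $X\circ Y={\uparrow}X\circ{\uparrow}Y\in\hat A$. Every $Y\in\mathcal B$ is a finite intersection of sets ${\sim}\hat b\cup\hat c$, so $X\to Y={\uparrow}X\to Y\in\hat A$. Finally, the star induces a Boolean automorphism sending $\hat a$ to ${\sim}\widehat{\neg a}$. So $\mathcal B$ is a modal algebra, and $U(\mathcal B)=\hat A$. ∎

The Lindenbaum algebra of any normal extension of **Mod** is an algebra of subsets of its canonical frame, which is a Routley–Meyer frame. The first assertion of Part 1 now follows from (1) and Lemma 2. It provides a companion for the logic of any class of tame algebras. Conversely, if $L$ has a companion with Lindenbaum algebra $\mathcal B$, then $L$ is the logic of $U(\mathcal B)$.

### Part 2

Let $L_0$ be **R** together with
$$p^2\land(q\to q)\ \to\ (p\land(q\to q))^2,\tag{A1}$$
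$$((p\to p)\to(q\to q))\ \lor\ ((q\to q)\to(p\to p)).\tag{A2}$$
Define
$$e=q\to q,\qquad k=t\land((p\land e)\to t),\qquad s=k\to t,\qquad \delta=(p\to s)\lor(e\to s).$$

*Every tame algebra for $L_0$ validates $\delta$.* Fix values of $p$ and $q$. The definition of $k$ gives $t\le s$ and $p\land e\le s$. Also $s^2\circ k\le(s\circ k)^2\le t$, so $s^2\le s$.

By (ii) with $a=t$, there is a greatest $x$ with $x\land e\le s$. Then $t\le x$ and $p\le x$. By (A1),
$$x^2\land e\le(x\land e)^2\le s,$$
so $x^2\le x$. Hence $x=x\to x$, and (A2) gives $t\le(x\to e)\lor(e\to x)$. Moreover,
$$t\land(x\to e)\le x\to(x\land e)\le p\to s,\qquad t\land(e\to x)\le e\to(x\land e)\le e\to s.$$
Distributivity yields $t\le\delta$.

*However, $\delta\notin L_0$.* Let $D$ be the product lattice $\mathbb N\times\{0,1\}$ with new bounds $-\infty$ and $\infty$. Put
$$(n,i)\circ(n',i')=(n+n',\max(i,i')),\qquad t=(0,0).$$
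Let $-\infty$ be absorbing, and let $\infty$ absorb every other element. This operation is commutative, associative and square-increasing, and it preserves binary joins. Each set $\{x:x\circ a\le b\}$ is nonempty, closed under joins, and either finite or all of $D$. So it has a maximum, and $D$ is a Dunn monoid.

Put $\varepsilon=(0,1)$. The idempotents $\ge t$ in $D^\sharp$ form the chain $t<\varepsilon<\infty<\top$, so (A2) is valid. The inequality $x^2\land e\le(x\land e)^2$ is automatic when $x$ and $e$ are comparable. The only other case is $e=\varepsilon$ and $x=(n,0)$ with $n>0$, where both sides equal $t$. Thus $D^\sharp$ validates $L_0$.

For $p=(1,0)$ and $q=\varepsilon$ we get $e=\varepsilon$, $k=s=t$ and $\delta=-\infty$.

By Part 1, no logic that contains $L_0$ and is valid in $D^\sharp$ has a companion. In particular $L_0$ has none.

### Part 3

Let $G$ be a totally ordered abelian group and let $u>0$ in $G$. On the chain
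$$C(G,u)=\{\bot\}\cup[0,u]\cup\{\top\}$$
put $t=0$ and $\neg x=u-x$, with $\neg$ exchanging the bounds. Let $\bot$ be absorbing. Let $x\circ y=x+y$ when $x,y,x+y\in[0,u]$, and let all remaining products be $\top$. Then $x\circ y\le z$ iff $x\circ y\circ\neg z\le u$. So this is a De Morgan monoid, with $y\to z=\neg(y\circ\neg z)$ and $f=u$.

Being a chain, it validates (A1) and (A2). It is also tame: the element in (i) is $\bot$ or $a$, and the element in (ii) is $\top$ or $a\to c$.

For $n\ge2$ let
$$\gamma_n=\big(t\land(p^n\to f)\land(f\to p^n)\big)\to q.$$
In $C(\mathbb Z,u)$ the antecedent is $t$ if $p^n=f$, and $\bot$ otherwise. So $\gamma_n$ is valid there iff $n\nmid u$. In $D^\sharp$, either $p^n=\top$ and $p^n\to f=\bot$, or $p^n\in D\cup\{\bot\}$ and $f\to p^n=\bot$. So $D^\sharp$ validates every $\gamma_n$.

For a set $I$ of primes, let $L_I$ be the logic of $\{D^\sharp\}\cup\{C(\mathbb Z,u):u\in I\}$. By Part 2 it has no companion. For prime $n$, we have $\gamma_n\in L_I$ iff $n\notin I$. These continuum many logics are therefore distinct.

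Finally, let $L$ be the logic of $C(\mathbb Z\times_{\rm lex}\mathbb Z,(1,0))$. It has a companion by Part 1. In this algebra $p\land\neg p$ is $\bot$ or of the form $(0,n)$, and $q\to q$ is $t$ or $\top$. Hence $L$ contains
$$(p\land\neg p)^n\to f\quad(n\ge0),\qquad \big(t\land((q\to q)\to f)\big)\to((q\to q)\to t),$$
where the zeroth power is $t$.

In any frame for $L$, the upset $x=\bigcup_{n\ge0}(p\land\neg p)^n$ is therefore an idempotent with $t\le x\le f$. The last formula, with $q=x$, gives $x\le t$. So every frame for $L$ validates $(p\land\neg p)\to t$. This formula fails in the algebra at $p=(0,1)$. Thus $L$ is frame-incomplete. ∎

## 4. Proof of Theorem B

We code a family of sets by its membership and non-membership relations, a device from the simulation of non-normal modal logics [KW]. Add unary boxes $\Box_0,\Box_1,\Box_2$ and a nullary modality $c$. Put
$$\operatorname{ad}(p)={\sim}\Box_0{\sim}(\Box_1p\land\Box_2{\sim}p),$$
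$$p^\tau=\tau(p)=(\operatorname{ad}(p)\land p)\lor({\sim}\operatorname{ad}(p)\land c).$$
Let $\mathbf{Mod}^\tau$ extend **Mod** by the axioms
$$t\circ\tau(p)\equiv\tau(p),\qquad \tau(\beta^\tau)\equiv\beta^\tau.$$
Here there is one $\beta$ for each connective of $\Sigma$, namely that connective applied to distinct variables. Let $L=\mathbf B\oplus\Gamma$, and let $M$ be the modal logic in the theorem.

Represent the Lindenbaum algebra of $M$ on its canonical frame. By the new axioms, the range of $\tau$ is a family of upsets closed under the $\Sigma$-operations. The formulas true at all normal points under all valuations into this family form a logic containing $\Gamma$. Hence $\varphi\in L$ implies $M\vdash t\supset\varphi^\tau$.

Conversely, take the canonical Routley–Meyer model of $L$, with domain $K$. Its truth sets form a countable family $A$ of upsets closed under the $\Sigma$-operations. A formula belongs to $L$ iff it holds at all normal points under all valuations into $A$.

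Replacing the model by infinitely many disjoint copies, we may assume that there is a surjection $\nu:K\to A$. Let $\Box_0$ be the universal modality. Let the $\Box_1$-successors of $w$ be the points of $\nu(w)$, and its $\Box_2$-successors the points of $K\setminus\nu(w)$. Interpret $c$ as any member of $A$.

Now $\operatorname{ad}(X)$ is $K$ if $X\in A$, and is empty otherwise. So $\tau$ maps all subsets of $K$ into $A$ and fixes $A$ pointwise. This Kripke frame therefore validates $M$, and it refutes $t\supset\varphi^\tau$ for every $\varphi\notin L$. ∎

## 5. Proof of Theorem C

Translated formulas denote upsets, so **Mod** proves $\varphi^\circ\supset\psi^\circ$ iff it proves $t\supset(\varphi\to\psi)^\circ$. Thus (a)⇔(b), and its $\mathbf K_2$ variant, follow from [K]. The implication (c)⇒(b) is transitivity.

Assume that (c) fails. We build a countermodel to $\varphi\to\psi$. Each world will carry two intervals of prime theories, one for each formula, and the lower end of each interval must be compatible with the upper end of the other. Lemma 3 is a back-and-forth property of the kind used for directed bisimulations [R]. The rank below adapts a counting idea of Visser [V].

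### 5.1 Notation and transfer

Work in the signature $\Sigma\cup\{\circ,t\}$. This is conservative, since the frames are the same. A *prime* is a prime filter of the Lindenbaum algebra of **B**, regarded as a set of formulas. Both $\varnothing$ and the set $\mathrm{Fm}$ of all formulas are primes.

Let $d$ be the depth of $\chi$. Up to provable equivalence there are finitely many formulas of depth at most $d$ in the variables of $\chi$. This follows by induction on depth, since distributive and De Morgan lattices are locally finite. Let $h$ be their number. Put $m=d$ if $\circ\notin\Sigma$, and $m=d(h+1)+h$ otherwise.

Let $(\Lambda_1,\Lambda_2)$ be $(\operatorname{lit}\varphi,-\operatorname{lit}\psi)$ if $\chi=\varphi$, and the reversed pair otherwise. Here $-$ reverses signs. **Throughout, $\{i,j\}=\{1,2\}$.** Define
$$P_i=\{\alpha:\operatorname{lit}\alpha\subseteq\Lambda_i\},\qquad Q_i=\{\alpha:\operatorname{lit}\alpha\subseteq-\Lambda_i\}.$$

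For integers $k\le d$, let $P_1^k$ and $Q_1^k$ consist of the members of $P_1$ and $Q_1$ of depth at most $k$. On side 2 there is no depth restriction: $P_2^k=P_2$ and $Q_2^k=Q_2$. Note that $t\in Q_i^k$ whenever $Q_i^k$ is nonempty.

Let $C_i^n$ be the set of $\Sigma$-formulas of depth at most $n$ in $P_i\cap Q_j$. It is closed under $\land$ and $\lor$, and is empty for $n<0$.

**Lemma 3.** Let $\ell,u,x,y,z$ be primes with $\ell\cap C_i^n\subseteq u$.

- (a) If $Ruyz$, there are primes $y',z'$ with $R\ell y'z'$, $\ y\cap C_j^{n-1}\subseteq y'$ and $z'\cap C_i^{n-1}\subseteq z$.
- (b) If $\circ\in\Sigma$ and $Rxy\ell$, there are primes $x',y'$ with $Rx'y'u$, $\ x\cap C_i^{n-1}\subseteq x'$ and $y\cap C_i^{n-1}\subseteq y'$.

*Proof.* (a) Let $\alpha\in y\cap C_j^{n-1}$ and $\beta\in C_i^{n-1}\setminus z$. Then $\alpha\to\beta\in C_i^n\setminus u$, so $\alpha\to\beta\notin\ell$. Apply Lemma 1(b) to the filter generated by these $\alpha$ and the ideal generated by these $\beta$.

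(b) If $\alpha\in x\cap C_i^{n-1}$ and $\beta\in y\cap C_i^{n-1}$, then $\alpha\circ\beta\in\ell\cap C_i^n\subseteq u$. Apply Lemma 1(a) to the generated filters. ∎

### 5.2 The model

Given an index $i$, consider a triple $\lambda=(\ell,u,k)$, where $\ell,u$ are primes and $k\le d$ is an integer, the *level*. Put
$$T(\lambda)=\ell\cap P_i^k,\qquad F(\lambda)=Q_j^k\setminus u.$$
These are the formulas to be made true and false, respectively.

Let $\#\lambda\le h$ be the number of inequivalent formulas in $T(\lambda)$ if $i=1$, and in $F(\lambda)$ if $i=2$. Define the *rank*
$$\rho(\lambda)=\begin{cases}k&\text{if }\circ\notin\Sigma,\\ k(h+1)+h-\#\lambda&\text{if }\circ\in\Sigma.\end{cases}$$
Ranks are at most $m$, and they are nonnegative at nonnegative levels. A triple of smaller level has smaller rank, whatever its index.

Call $\lambda$ an *$i$-link* if $\ell\cap C_i^{\rho(\lambda)}\subseteq u$. This is automatic when $\ell=\varnothing$ or $u=\mathrm{Fm}$.

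A *world* $w$ consists of a 1-link $\lambda_1=(\ell_1,u_2,k_1)$ and a 2-link $\lambda_2=(\ell_2,u_1,k_2)$ such that $\ell_1\subseteq u_1$ and $\ell_2\subseteq u_2$. Put
$$T(w)=T(\lambda_1)\cup T(\lambda_2),\qquad F(w)=F(\lambda_1)\cup F(\lambda_2).$$
Write $w\preceq w'$ if $T(w)\subseteq T(w')$ and $F(w')\subseteq F(w)$. Put
$$N=\{w:t\notin F(w)\},\qquad V(p)=\{w:p\in T(w)\}.$$
Let $Sabc$ hold iff the following conditions hold:

- (S1) If $\gamma\to\delta\in T(a)$, then $\gamma\in F(b)$ or $\delta\in T(c)$.
- (S2) If $\gamma\circ\delta\in F(c)$, then $\gamma\in F(a)$ or $\delta\in F(b)$.
- (S3) If $a\in N$, then $b\preceq c$.

Suppose $\neg\in\Sigma$. For an $i$-link $\lambda=(\ell,u,k)$, let $\lambda^*=(u^*,\ell^*,k)$, with index $j$. Then
$$T(\lambda^*)=\{\alpha:\neg\alpha\in F(\lambda)\},\qquad F(\lambda^*)=\{\alpha:\neg\alpha\in T(\lambda)\}.\tag{2}$$
So the rank is unchanged. Negation maps $C_j^n$ into $C_i^n$, so $\lambda^*$ is a $j$-link. Hence $w^*=(\lambda_2^*,\lambda_1^*)$ defines an involution on worlds that reverses $\preceq$.

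**Lemma 4.** This is a Routley–Meyer model, and its order is $\preceq$.

*Proof.* By definition, $N$ and each $V(p)$ are $\preceq$-upsets. The relation $S$ is downward closed in its first two arguments and upward closed in the third. In view of (S3), it remains to find for each $w$ some $n\in N$ with $Snww$.

By Lemma 1(c), choose primes $n_i\ni t$ with $Rn_iu_iu_i$. Let $n$ have links $(\varnothing,n_2,d)$ and $(\varnothing,n_1,d)$. Then $n\in N$, condition (S1) is vacuous, (S2) follows from $Rn_iu_iu_i$, and (S3) is trivial. ∎

### 5.3 Witnesses

**Lemma 5.** If $\alpha\to\beta\in F(a)$, there are worlds $b,c$ with $Sabc$, $\alpha\in T(b)$ and $\beta\in F(c)$.

*Proof.* Use the notation above for the components of $a$. Suppose $\alpha\to\beta\in F(\lambda_i)$, where $\lambda_i=(\ell_i,u_j,k)$. Lemma 1(b) gives primes $y\ni\alpha$ and $z\not\ni\beta$ with $Ru_jyz$. Apply Lemma 3(a), with $n=\rho(\lambda_i)$, to obtain $y',z'$ with $R\ell_iy'z'$. Define:

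| | $i$-link | $j$-link |
|---|---|---|
| $b$ | $(\varnothing,y,d)$ | $(y,y',k-1)$ |
| $c$ | $(z',z,k-1)$ | $(z,\mathrm{Fm},d)$ |

The triples of level $k-1$ have rank at most $n-1$, so they are links. Thus $b$ and $c$ are worlds, with
$$T(b)=y\cap P_j^{k-1},\qquad F(b)=(Q_j^d\setminus y)\cup(Q_i^{k-1}\setminus y'),$$
$$T(c)=(z'\cap P_i^{k-1})\cup(z\cap P_j^d),\qquad F(c)=Q_j^{k-1}\setminus z.$$
In particular $\alpha\in T(b)$ and $\beta\in F(c)$.

For formulas in $T(\lambda_i)$, condition (S1) follows from $R\ell_iy'z'$. For formulas in $T(\lambda_j)$, it follows from $\ell_j\subseteq u_j$ and $Ru_jyz$. The latter relation also gives (S2).

If $a\in N$, then $t\in u_j$, because $t\in Q_j^k$. So $y\subseteq z$, and the displayed sets show that $b\preceq c$. ∎

**Lemma 6.** If $\circ\in\Sigma$ and $\alpha\circ\beta\in T(c)$, there are worlds $a,b$ with $Sabc$, $\alpha\in T(a)$ and $\beta\in T(b)$.

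*Proof.* Now use the notation for the components of $c$. Suppose $\alpha\circ\beta\in T(\lambda_i)$, where $\lambda_i=(\ell_i,u_j,k)$. Lemma 1(a) gives primes $x\ni\alpha$ and $y\ni\beta$ with $Rxy\ell_i$. Apply Lemma 3(b), with $n=\rho(\lambda_i)$, to obtain $x',y'$ with $Rx'y'u_j$. As before, the following are worlds:

| | $i$-link | $j$-link |
|---|---|---|
| $a$ | $(x,x',k-1)$ | $(\varnothing,x,d)$ |
| $b$ | $\mu=(y,y',k-1)$ | $(\varnothing,y,d)$ |

Here
$$T(a)=x\cap P_i^{k-1},\qquad F(a)=(Q_j^{k-1}\setminus x')\cup(Q_i^d\setminus x),$$
and likewise for $b$. So $\alpha\in T(a)$ and $\beta\in T(b)$. Condition (S1) follows from $Rxy\ell_i$. Condition (S2) follows from $Rx'y'u_j$ and $Rxyu_i$. If $a\notin N$, we are done.

Suppose $a\in N$. Then $t\in x$, so $y\subseteq\ell_i\subseteq u_i$. This gives $T(b)\subseteq T(c)$ and $F(\lambda_j)\subseteq F(b)$. It remains to arrange that $F(\lambda_i)\subseteq F(b)$.

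If $j=2$, then $t\in Q_2^{k-1}$, so $t\in x'$ and $y'\subseteq u_2$. Hence $F(\lambda_i)=Q_2\setminus u_2\subseteq F(\mu)$, as required.

If $j=1$, we replace $\mu$ by a 2-link $\mu'$ with
$$T(\mu')=T(\mu)=y\cap P_2,\qquad F(\mu')\supseteq F(\mu)\cup F(\lambda_2).$$
This preserves (S1) and (S2), and it secures (S3). There are two cases.

- If $F(\mu)\subseteq F(\lambda_2)$, take $\mu'=(y,u_1,k)$. It has the same rank as $\lambda_2$, and $y\subseteq\ell_2$, so it is a link.
- Otherwise $Q_1^{k-1}$ is nonempty, so again $t\in x'$ and $y'\subseteq u_1$. Take $\mu'=(y,y',k)$. Then $F(\mu')$ contains $F(\mu)\cup F(\lambda_2)$, so it strictly contains $F(\lambda_2)$. Both sets are closed under equivalence within $Q_1^k$, so $\#\mu'>\#\lambda_2$. Thus $\rho(\mu')\le n-1$, and $\mu'$ is a link by the choice of $y'$.

In both cases $b$ remains a world. ∎

### 5.4 End of the proof

We claim that, for every $\Sigma$-formula $\gamma$,
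$$\gamma\in T(w)\Rightarrow w\Vdash\gamma,\qquad \gamma\in F(w)\Rightarrow w\nVdash\gamma.\tag{3}$$

For a variable, or for $t$ when $t\in\Sigma$, it suffices to show that $\gamma\notin T(w)\cap F(w)$. Suppose $\gamma\in T(\lambda_i)$. Since $\ell_i\subseteq u_i$, we have $\gamma\notin F(\lambda_j)$. If $\gamma\in F(\lambda_i)$, then $\gamma$ belongs to $P_1^{k_i}$ or $Q_1^{k_i}$, so $k_i\ge0$. Then $\gamma\in\ell_i\cap C_i^0\subseteq u_j$, a contradiction.

The induction steps for $\land$ and $\lor$ use primeness, and the step for $\neg$ uses (2). The step for $\to$ uses (S1) and Lemma 5. The step for $\circ$ uses (S2) and Lemma 6. This proves (3).

Choose $i$ with $\Lambda_i=\operatorname{lit}\varphi$ and $\Lambda_j=-\operatorname{lit}\psi$. Since (c) fails, the filter generated by the consequences of $\varphi$ in $C_i^m$ omits $\psi$. Extend it to a prime $u$ omitting $\psi$. The ideal generated by $C_i^m\setminus u$ then omits $\varphi$. So there is a prime $\ell\ni\varphi$ with $\ell\cap C_i^m\subseteq u$.

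Let $w$ have $i$-link $(\ell,u,d)$ and $j$-link $(\varnothing,\mathrm{Fm},d)$. Then $\varphi\in T(w)$ and $\psi\in F(w)$. By (3) and soundness, $\mathbf B\nvdash\varphi\to\psi$. ∎

**Corollary 7 (uniform Lyndon interpolation).** Fix a signature, a formula $\varphi$ and a set $\Lambda$ of signed variables. Consider all $\psi$ with $\mathbf B\vdash\varphi\to\psi$ and $\operatorname{lit}\varphi\cap\operatorname{lit}\psi\subseteq\Lambda$. If there is such a $\psi$, then a single $\theta$ with $\operatorname{lit}\theta\subseteq\operatorname{lit}\varphi\cap\Lambda$ is implied by $\varphi$ and implies all of them. The dual statement holds for a fixed consequent.

*Proof.* Apply Theorem C with $\chi=\varphi$. Up to equivalence, $\varphi$ has finitely many consequences of depth at most $m$ with signed variables in $\operatorname{lit}\varphi\cap\Lambda$. Take their conjunction. For the dual statement use $\chi=\psi$ and a disjunction. ∎

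The existence proviso is needed because the language lacks $\top$ and $\bot$.

## 6. Proof of Theorem D

### 6.1 The implication

Take distinct variables $a,b,c,d,p_1,p_2,q_1,q_2$. For $i=1,2$ put
$$Y_i=((q_i\land p_i)\to c)\land(c\to d),\qquad Z_i=(a\to b)\land\big(b\to(q_i\land(p_1\lor p_2))\big).$$
Define
$$\alpha=Y_1\to(Z_1\to(a\to d)),\qquad \varphi=\alpha\to d,\qquad \psi=Y_2\to(Z_2\to d).$$
All variables except $q_1$ and $q_2$ are shared by $\varphi$ and $\psi$.

Write $xy=\{z:Rxyz\}$, and extend this notation to sets. The logic **TW⁺** is complete for the frames satisfying
$$(xy)z\subseteq x(yz)\cap y(xz).$$
In a model on such a frame, suppose that $y_i\Vdash Y_i$, $z_i\Vdash Z_i$ and $e\Vdash a$. Then
$$(((y_2z_2)y_1)z_1)e\subseteq((z_2(y_2y_1))z_1)e\subseteq((y_2y_1)(z_2z_1))e\subseteq(y_2y_1)((z_2z_1)e).$$
So each point $w$ of the leftmost set lies in $(y_2y_1)r$ for some
$$r\in(z_2z_1)e\subseteq z_2(z_1e)\cap z_1(z_2e).$$
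By $Z_1$ and $Z_2$, the point $r$ satisfies $q_1\land q_2\land(p_1\lor p_2)$. Choose $i$ with $r\Vdash p_i$, and let $j$ be the other index. Then $c$ holds throughout $y_ir$. Since $w\in y_j(y_ir)$, we get $w\Vdash d$.

Thus $\alpha$ holds throughout $y_2z_2$. If $x\Vdash\varphi$, then $d$ holds throughout $x(y_2z_2)$, which contains $(xy_2)z_2$. So $x\Vdash\psi$. Hence $\mathbf{TW}^+\vdash\varphi\to\psi$.

### 6.2 A frame with a hidden symmetry

Regard $E=\mathbb F_4^2$ as a four-dimensional space over $\mathbb F_2$. Call a two-dimensional subspace a *special* plane if it is an $\mathbb F_4$-subspace, and an *ordinary* plane otherwise. The five special planes partition the nonzero vectors. We need three facts.

1. Each line lies in seven planes, exactly one of them special. So it lies in planes of both kinds, and outside planes of both kinds.
2. Each three-dimensional subspace contains planes of both kinds. Indeed, the special planes split its seven nonzero vectors into five parts of size 1 or 3, so it contains exactly one special plane.
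3. Each plane has complements of both kinds. Indeed, it has sixteen complements, and it meets at most three special planes nontrivially.

Let $K$ consist of the subspaces of $E$ and the positive non-integer reals. The *weight* $|x|$ is the dimension of $x$, or the real number itself. Let $0$ be the zero subspace. Define $x\oplus y$ to be the direct sum when $x,y$ are independent subspaces, and put $0\oplus x=x\oplus0=x$. Leave it undefined otherwise. Set $N=\{0\}$ and
$$Rxyz\iff |z|<|x|+|y|\ \text{ or }\ z=x\oplus y.$$

Then $x\le y$ iff $x=y$ or $|y|<|x|$, and the frame conditions follow by comparing weights. The product is commutative and satisfies $x\in xx$. Since the weights are dense, both $(xy)z$ and $x(yz)$ consist of all points of weight less than $|x|+|y|+|z|$, together with $x\oplus y\oplus z$ if it is defined. So the upsets form a Dunn monoid $A$.

The *type* of a point is its weight, together with its kind if it is a plane. Let $\sigma$ exchange the two types of planes and fix all other types. We claim:

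> If a triple of types is realized in $R$, then so is its image under $\sigma$. Moreover, it can be realized with any prescribed point of the right type in any one position.

This is clear if $|z|<|x|+|y|$, or if $x$ or $y$ is $0$. The remaining triples are direct sums of dimensions $1+1$, $1+2$, $1+3$ and $2+2$. For these, facts 1–3 realize every choice of kinds, with any one point prescribed.

By the claim, the upsets that are unions of types form a subalgebra $A_0$ of $A$, and $\sigma$ induces an automorphism of $A_0$. It extends to an automorphism of the subalgebra $A_0^\sharp$ of $A^\sharp$.

### 6.3 There is no interpolant

Write $K_{<n}$ and $K_{\le n}$ for the sets of points of weight $<n$ and $\le n$. Fix lines $y,z$ whose sum $s$ is a special plane. For $\{i,j\}=\{1,2\}$, define a valuation $v_i$ by
$$v_i(a)=\{0\},\qquad v_i(b)=K_{\le1},\qquad v_i(c)=K_{<3},\qquad v_i(d)=K_{<4},$$
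$$v_i(p_i)=K_{<2}\cup\{\text{special planes}\},\qquad v_i(p_j)=K_{<2}\cup\{\text{ordinary planes}\},$$
$$v_i(q_1)=v_i(q_2)=K_{<2}\cup\{\text{planes containing }z\}.$$
On the shared variables, $v_1$ takes values in $A_0$ and $v_2=\sigma v_1$.

Under $v_i$ we have $z\Vdash Z_i$, directly from the definitions. We also have $y\Vdash Y_i$. The conjunct $c\to d$ holds by weights. For the other conjunct, the only plane satisfying $q_i\land p_i$ is $s$. Since $y\oplus s$ is undefined, $ys\subseteq K_{<3}$.

Under $v_1$, if $x\Vdash\alpha$, then $sx\subseteq((xy)z)0\subseteq v_1(d)$. So $s\in v_1(\varphi)$.

Let $o$ be an ordinary complement of $s$. Then $E\in(oy)z$ and $E\notin v_2(d)$. So $o\notin v_2(\psi)$.

Suppose that $\theta$ is an interpolant in **R**, and evaluate it in $A^\sharp$. Its value $X=v_1(\theta)$ lies in $A_0^\sharp$, and
$$v_1(\varphi)\le X,\qquad \sigma X=v_2(\theta)\le v_2(\psi).$$
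The values $v_1(\varphi)$ and $v_2(\psi)$ lie in $A$. So $X$ is neither a new bound nor a primed element, and hence $X\in A_0$.

Since $s\in X$, the set $X$ contains every special plane. Therefore $\sigma X$ contains every ordinary plane, including $o$. This contradicts $o\notin v_2(\psi)$. ∎
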